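# Rate of Convergence of Crossing Probabilities in Metric Graph GFF

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Wu computed the scaling limits of crossing probabilities for the metric graph Gaussian free field in polygons of $\delta\mathbb Z^2$ with alternating boundary data. We bound the error, up to a power of a logarithm, by the largest diameter of a lattice face after the polygon is mapped conformally onto the disc. Up to logarithms, this gives the rate $\delta^{1/2}$ in arbitrary polygons and the rate $\delta$ for approximations of smooth or convex domains. Both exponents are optimal, and the bound is false without a logarithm. In rectangles we identify the first-order correction.

## 1 Introduction

We study how fast crossing probabilities of the metric graph Gaussian free field (GFF) approach their scaling limits. The basic example is the rectangle $R_L=(0,L)\times(0,1)$. Take the metric graph GFF on $R_L\cap\delta\mathbb Z^2$ with unit conductances, with boundary value $2\lambda$ on the vertical sides and $-2\lambda$ on the horizontal sides. In this normalization $\lambda=\sqrt{\pi/8}$. Let $p_\delta(L)$ be the probability that the vertical sides are joined by a path on which the field is positive. Liu and Wu [LiW21] proved that $p_\delta(L)\to q(L)^4$, where
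$$q(L)=\frac{(x_2-x_1)(x_4-x_3)}{(x_3-x_1)(x_4-x_2)}$$
and $(x_1,x_2)$, $(x_3,x_4)$ are the images of the vertical sides under a conformal map onto $\mathbb H$. We will show that
$$p_\delta(L)=q(L)^4+4q(L)^3q'(L)(L_\delta-L)+O(\delta^{4/3}),\qquad L_\delta=\frac{\lceil L/\delta\rceil-2}{\lceil 1/\delta\rceil-2}.\tag{1.1}$$
So the error is $O(\delta)$. It has exactly this order when, for instance, $L=2$ and $1/\delta$ is an integer.

Ding, Wirth and Wu [DWW20] asked for the limit of $p_\delta$. It was found in [LiW21] for all polygons with boundary data $\pm2\lambda$, and Karrila, Peltola and Schoug [KPS26] extended the result to boundary values in $2\lambda\mathbb Z$. Both proofs rest on the qualitative convergence of first passage sets [ALS20] and give no rate. For critical percolation, power rates in Cardy's formula were proved in [BCL12, MNW12] using Smirnov's observable.

We now describe the general setting. A *lattice polygon* $(\Omega;y_1,\dots,y_{2N})$ is the interior $\Omega$ of a simple closed path of $\delta\mathbb Z^2$, together with $2N$ boundary points in counterclockwise order. Fix $\mu_1,\dots,\mu_{2N}>0$ and consider the metric graph GFF with boundary data
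$$u=(-1)^{j-1}\mu_j\quad\text{on the arc } I_j=[y_jy_{j+1}).$$
Two arcs belong to the same *group* if they are connected by sign clusters, each arc being regarded as connected. A group $\{I_{j_1},\dots,I_{j_k}\}$, listed in cyclic order, has frontier curves from $y_{j_i+1}$ to $y_{j_{i+1}}$. Their end points form a link pattern $\mathcal A^\delta$.

When all $\mu_j$ equal $2\lambda$, [LiW21, Theorem 1.1] gives, as the lattice is refined in a fixed polygon,
$$\lim_{k\to\infty}\mathbb P[\mathcal A^{2^{-k}\delta}=\hat\alpha]=\mathcal M_{\omega,\tau(\hat\alpha)}\frac{\mathcal Z_{\hat\alpha}(\Omega;y_1,\dots,y_{2N})}{\mathcal Z^{(N)}_{\rm mGFF}(\Omega;y_1,\dots,y_{2N})}.\tag{1.2}$$
The right side is an explicit ratio of fused $\mathrm{SLE}_4$ partition functions. We only need its value $q^4$ for a positive crossing when $N=2$.

Let $\varphi$ be a conformal map from $\Omega$ onto the unit disc $\mathbb U$. Let $n$ be the number of faces of $\Omega$, and define the *conformal mesh*
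$$\mathfrak m=\max\{\operatorname{diam}\varphi(f): f\text{ is a face of }\Omega\}.$$

**Theorem 1.1.** *Fix $N\ge2$, $\mu_1,\dots,\mu_{2N}>0$ and $\theta>0$. For every lattice polygon and every link pattern $\hat\alpha$, the limit $P_{\hat\alpha}=\lim_k\mathbb P[\mathcal A^{2^{-k}\delta}=\hat\alpha]$ exists. If the points $\varphi(y_j)$ are at mutual distance at least $\theta$, then*
$$\big|\mathbb P[\mathcal A^\delta=\hat\alpha]-P_{\hat\alpha}\big|\le C\,\mathfrak m\,(1+\log n)^{10},$$
*where $C$ depends only on $N$, the $\mu_j$ and $\theta$. When all $\mu_j$ equal $2\lambda$, the limit $P_{\hat\alpha}$ is given by (1.2).*

No regularity of $\partial\Omega$ is assumed. If $\varphi^{-1}(0)$ stays at a fixed distance from the boundary, then $\mathfrak m=O(\delta^{1/2})$. For inner lattice approximations of a convex or $C^2$ domain, $\mathfrak m=O(\delta)$. Both facts are checked in Section 2.3. Rectangles admit a better bound, which implies (1.1) because $q(L)$ is smooth.

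**Theorem 1.2.** *Let $\Omega$ be a lattice rectangle marked at its corners, with side lengths in $[1/L_0,L_0]$. Then $|\mathbb P[\mathcal A^\delta=\hat\alpha]-P_{\hat\alpha}|\le C\delta^{4/3}$, where $C$ depends only on $L_0$ and the $\mu_j$.*

**Proposition 1.3.** *Let $N=2$ and $\mu_j=2\lambda$. There are $c,\theta>0$ such that, for arbitrarily small $\delta$, each of the following holds for some lattice polygon in $[-2,2]^2$ satisfying the hypothesis of Theorem 1.1, with $\varphi^{-1}(0)$ at distance at least $c$ from the boundary.*

1. *We have $\mathfrak m\asymp\delta$, and the error for the positive crossing is at least $c\,\delta\log(1/\delta)$.*
2. *The error for the positive crossing is at least $c\,\delta^{1/2}$.*

Thus Theorem 1.1 is optimal apart from the power of the logarithm, which cannot be smaller than one. We do not determine that power, and we do not claim that $4/3$ is the best exponent in Theorem 1.2.

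The proof refines the lattice one region at a time, as in Lindeberg's method. If at most two groups reach the region, the effect of the refinement is a Gaussian quantity. The reason is the sign flip behind the two-set connection formula of Lupu and Werner [LuW18]. It remains to bound the probability that three groups reach the region. Local modification of the graph was already combined with a triple-crossing bound by Cai and Ding [CD26], in their construction of the scaling limit in dimensions three to five.

To reach the optimal rate in the plane we need two further ingredients: a hierarchical replacement in conformal coordinates, and a three-cluster exponent of at least $3$. Three disjoint random walks would only give the exponent $35/12$, so we also use the loop soup between them.

**Outline.** Section 2 introduces the field and the interpolating networks. Section 3 reduces the theorems to an energy estimate and a three-cluster estimate, which are proved in Sections 4 and 5. Section 6 completes the proofs.

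## 2 Preliminaries

We write $\ell=1+\log n$ and $d(z)=\operatorname{dist}(z,\partial\Omega)$. Constants implicit in $\lesssim$ depend only on the parameters named in the theorems. Comparing areas gives $\mathfrak m\gtrsim n^{-1/2}$, so $\log(1/\mathfrak m)\lesssim\ell$.

### 2.1 Discrete GFF and metric graph GFF

On a network with conductances $C_e$, let $\mathcal E(f)=\sum_eC_e(\nabla_ef)^2$. The discrete GFF $\Gamma$ has density proportional to $e^{-\mathcal E(\Gamma)/2}$, and the metric graph GFF interpolates it by Brownian bridges. An edge is *open* if the field has no zero on it. By the reflection principle, the joint density of the vertex values and the edge states is proportional to the product over edges $e=xy$ of
$$\begin{aligned}w_e(\text{closed})&=e^{-C_e(|\Gamma_x|+|\Gamma_y|)^2/2},\\ w_e(\text{open})&=\mathbf 1_{\Gamma_x\Gamma_y>0}\big(e^{-C_e(|\Gamma_x|-|\Gamma_y|)^2/2}-w_e(\text{closed})\big).\end{aligned}\tag{2.1}$$
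Changing the sign of an open cluster therefore preserves the weight. Parallel edges may be merged by adding their conductances.

We use two results from [Lup16] and [ALS20, Section 2].

- *Strong Markov property.* Given the sign clusters of some boundary vertices, the rest is a metric graph GFF with zero boundary values on the boundaries of those clusters.
- *Isomorphism theorem.* For boundary data $h\ge0$, the field $\Gamma^2/2$ is the occupation field of a loop soup of intensity $1/2$ and an independent Poisson process of excursions with intensity $\frac12\sum_{x,x'}h_xh_{x'}\nu^{x,x'}$. The sign clusters are the clusters of these trajectories.

Here $\nu^{x,x'}$ is the excursion measure. It gives a discrete path $(x_0,\dots,x_k)$ from $x$ to $x'$ the mass $\prod_iC_{x_{i-1}x_i}/\prod_{0<i<k}\sum_yC_{x_iy}$.

The next lemma is a form of Werner's switching identity [Wer25].

**Lemma 2.1.** *Let $h\ge0$, let $B$ be a set of boundary vertices, and let $N_B$ count the excursions with exactly one end point in $B$. Then $\mathbb E[(-1)^{N_B}\mid\Gamma^2]=0$ on the event that a sign cluster joins $B$ to a boundary vertex outside $B$.*

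*Proof.* Let $\bar h$ be $h$ with its sign changed on $B$, and let $m=\mathbb E N_B$. The ratio of the two partition functions is $e^{-2m}$. Flipping the clusters that touch $B$ thus gives
$$\mathbb E_h[F(\Gamma^2);\ B\text{ is not joined}]=e^{-2m}\,\mathbb E_{\bar h}[F(\Gamma^2)].$$
Take $F=\exp(-\frac12\int k\Gamma^2)$ with $k\ge0$. Then $\log\mathbb E_h[F]$ is a constant plus a quadratic form in $h$. By the isomorphism theorem, this form equals $-\frac12\sum h_xh_{x'}\nu^{x,x'}[1-e^{-\int kL}]$, where $L$ is the local time. The identity holds for $h\ge0$, hence for all $h$. Campbell's formula now gives $\mathbb E_h[(-1)^{N_B}F]=e^{-2m}\mathbb E_{\bar h}[F]$. Comparing the two identities proves the lemma. ∎

### 2.2 Hybrid networks

We pass from $\delta\mathbb Z^2$ to $\frac\delta2\mathbb Z^2$ in two stages, through the rotated lattice $\frac{1+i}2\delta\mathbb Z^2$. In the first stage the *cells* are the faces of $\Omega$. In the second stage they are the pieces into which the rotated lattice cuts $\Omega$. These pieces are squares, or right triangles with hypotenuse on $\partial\Omega$.

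Fix a stage. A *hybrid* is a network obtained by declaring each cell coarse or fine.

- A coarse square carries its four sides, each with conductance $1/2$. A fine square carries four edges of conductance $1$ from its centre to its corners.
- A coarse triangle carries its two legs, each with conductance $1/2$. A fine triangle carries the altitude to its hypotenuse, with conductance $1$.

The all-coarse and all-fine hybrids are the two lattices of the stage with unit conductances, apart from edges on $\partial\Omega$, which do not affect the link pattern. After parallel edges are merged, every hybrid is planar.

Cut each coarse square along a diagonal and each fine cell along its edges, and extend vertex functions affinely to the resulting triangles. Direct computation gives
$$\mathcal E(f,g)=\int_\Omega\nabla f\cdot\nabla g\qquad\text{if } g=0\text{ on }\partial\Omega.\tag{2.2}$$
For a square $b$ with corner values $f_1,\dots,f_4$ in cyclic order, put $D_bf=f_1-f_2+f_3-f_4$. After minimizing over the central value,
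$$\mathcal E_b^{\rm fine}(f)=\mathcal E_b^{\rm coarse}(f)-\tfrac14(D_bf)^2\ \ge\ \tfrac12\mathcal E_b^{\rm coarse}(f).\tag{2.3}$$
A triangle has the same energy in both states if $f$ is constant on its hypotenuse.

By (2.3), the variance of the field at any vertex is $O(\ell)$. We fix $M\asymp\ell$, with $M\ge\max_j\mu_j$, such that $\mathbb P[\max_x|\Gamma_x|>M]\le n^{-10}$ in every hybrid.

**Lemma 2.2.** *Harnack's inequality holds uniformly over hybrids of the whole plane. Along any sequence of such hybrids with $\delta\to0$, the random walk converges to Brownian motion up to time change. Moreover, the loop soups can be coupled with a Brownian loop soup of intensity $1/2$ so that each Brownian loop is a uniform limit of reparametrized discrete loops.*

*Proof.* Observe the walk on the corners of the cells. Its Dirichlet form is given by (2.3) and is uniformly comparable to that of the square lattice. Add self-loops so that the counting measure is reversible. Delmotte's theorem [Del99] gives Harnack's inequality, Gaussian bounds and Hölder continuity of the heat kernel, uniformly in the hybrid.

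For a smooth test function $g$ we have $\sum_b(D_bg)^2=O(\delta^2)$. By (2.3), every subsequential limit of the rescaled kernels therefore solves the heat equation, so the kernels converge locally uniformly. Together with the Gaussian bounds, this gives convergence of walks and bridges. It follows that the loop measures converge on loops with root in a bounded set and duration in a compact subset of $(0,\infty)$. Finally, the soup of the observed walk is the trace of the original soup [LeJ11], and each trajectory stays within $O(\delta)$ of its trace. ∎

### 2.3 The conformal mesh

**Lemma 2.3.** *Let $\eta=\sup\{1-|\varphi(z)|:d(z)\le\delta\}$. Then $\mathfrak m\asymp\eta$. If $\eta\le1/2$, the conformal mesh for the lattice $2^{-k}\delta\mathbb Z^2$ is $O(2^{-k/2}\mathfrak m)$.*

*Proof.* A point with $d(z)\le\delta$ is joined to $\partial\Omega$ through $O(1)$ faces, so $\eta\lesssim\mathfrak m$. We may now assume $\eta\le1/2$. Beurling's estimate, applied to $-\log|\varphi|$, gives $1-|\varphi(z)|\lesssim\eta(d(z)/\delta)^{1/2}$ when $d(z)\le\delta$. By Koebe's theorem, $|\varphi'(z)|\lesssim\eta(\delta d(z))^{-1/2}$ there. By the maximum principle, $|\varphi'|\lesssim\eta/\delta$ elsewhere. Integrating from its centre, a square of side $s\le\delta$ in $\overline\Omega$ has an image of diameter $O(\eta(s/\delta)^{1/2})$. ∎

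Let $z_0=\varphi^{-1}(0)$. Koebe's distortion theorem gives $d(z)\gtrsim d(z_0)(1-|\varphi(z)|)^2$, so $\mathfrak m\lesssim(\delta/d(z_0))^{1/2}$. Suppose in addition that $\Omega$ lies in a fixed bounded convex or $C^2$ domain, that $\partial\Omega$ is within $O(\delta)$ of its boundary, and that $z_0$ is fixed. Comparing Green's functions then gives $\mathfrak m=O(\delta)$.

## 3 Replacing the network

In this section we compare the all-coarse and all-fine hybrids. Let $E$ be the event that the link pattern equals $\hat\alpha$.

### 3.1 One replacement

Let $K$ be a set of cells. The other cells form the *exterior*. Let $S$ be the set of vertices outside $\partial\Omega$ that belong both to $K$ and to the exterior. For $\psi:S\to\mathbb R$, let $\mathcal E_K(\psi)$ be the minimal energy in $K$ with data $\psi$ on $S$ and $u$ on $\partial\Omega$.

The *$K$-groups* are the classes of arcs connected by open exterior edges. A $K$-group *reaches* $K$ if one of its arcs meets a cell of $K$ or is joined to $S$ by an open exterior path. Let $\mathcal T_K$ be the event that at least three $K$-groups reach $K$. Stopping paths when they first meet the larger set shows that $\mathcal T_K\subset\mathcal T_{K'}$ whenever $K\subset K'$.

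**Lemma 3.1.** *Let $\mathbb P,\mathbb P'$ be the laws in two hybrids that agree outside $K$. Assume that $K$ meets at most two arcs, which are consecutive, and that $\mathcal E_K-\mathcal E_K'$ has oscillation at most $\varepsilon\le1$ on $\{\|\psi\|_\infty\le M\}$. If $F\subset\mathcal T_K^c$ depends only on the states of the exterior edges, then*
$$|\mathbb P'[E\cap F]-\mathbb P[E\cap F]|\lesssim\varepsilon\,\mathbb P[F]+n^{-10}.$$

*Proof.* Let $W,W'$ be the unnormalized measures defined by (2.1), with total masses $|W|,|W'|$. On exterior configurations, $W'/|W'|$ has density
$$R(\psi)=\text{const}\cdot e^{(\mathcal E_K(\psi)-\mathcal E_K'(\psi))/2},\qquad\psi=\Gamma|_S,$$
with respect to $W/|W|$. The event $\mathcal H=\{\|\psi\|_\infty\le M\}$ has probability at least $1-n^{-10}$ under both laws. Hence $R=1+O(\varepsilon+n^{-10})$ on $\mathcal H$.

Split $F\cap\mathcal H$ into events $F'$ that prescribe the $K$-groups and specify which of them reach $K$. Each $\mathbb P[F']$ changes by a factor $1+O(\varepsilon+n^{-10})$. The link pattern is determined on $F'$ unless two groups $J,J'$ of the same sign reach $K$. In that case it depends only on whether they are connected. It therefore suffices to show that $\mathbb P[F',J\not\leftrightarrow J']$ changes by such a factor as well.

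Consecutive arcs have opposite signs, so we may assume that no arc of $J'$ meets $K$. Let $\overline W$ be the unnormalized measure with the boundary values on $J'$ negated. Flipping the whole cluster of $J'$ is a weight-preserving bijection from $F'\cap\{J\not\leftrightarrow J'\}$ onto the event $F'$ for the new boundary data. Indeed, with the new data $J$ and $J'$ cannot be connected. Thus
$$\mathbb P[F',J\not\leftrightarrow J']=\overline W[F']/|W|,$$
and likewise in the second hybrid. The boundary data on $K$ have not changed, so $\overline W'/|W'|$ has the same density $R$ with respect to $\overline W/|W|$ on exterior configurations. This proves the claim. ∎

### 3.2 Hierarchical replacement

Let $\Phi$ be either $\varphi$ or the identity. Consider the dyadic squares $Q$ whose side $\rho$ lies between two dyadic numbers $\rho_*\le\rho_0$, where $\rho_*\gtrsim n^{-1/2}$. The *cells of $Q$* are those whose barycentre is mapped into $Q$ by $\Phi$. Squares without cells are discarded. Squares of side $\rho_*$ are *leaves*, and $\hat Q$ denotes the parent of $Q$.

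Let $K_Q$ consist of the cells whose barycentre is mapped within distance $20\rho$ of $Q$, and write $\mathcal T_Q=\mathcal T_{K_Q}$. We take $\rho_0$ to be a small constant, so that each $K_Q$ meets at most two arcs, which are consecutive. Define two quantities.

- $p_Q$ is the maximum of $\mathbb P[\mathcal T_Q]$ over all hybrids.
- $\varepsilon_Q$ is the largest oscillation of $\mathcal E_{K_Q}-\mathcal E'_{K_Q}$ on $\{\|\psi\|_\infty\le M\}$, where the second hybrid is obtained from the first by making the cells of $Q$ fine.

For $\rho=\rho_0$, let $\mathcal T_{\hat Q}$ be the sure event and $p_{\hat Q}=1$.

**Proposition 3.2.** *If all $\varepsilon_Q\le1$, then*
$$|\mathbb P_{\rm fine}[E]-\mathbb P_{\rm coarse}[E]|\lesssim\sum_Q\varepsilon_Q\,p_{\hat Q}+\sum_{Q\text{ leaf}}p_Q+n^{-8}.$$

*Proof.* Refine the leaves one at a time, in an order in which the descendants of each square are consecutive. Let $\Delta_Q(X)$ be the change in the probability of $X$ while the cells of $Q$ are refined. Then $\Delta_Q$ is the sum of $\Delta_{Q'}$ over the children $Q'$ of $Q$. Since $\mathcal T_Q\subset\mathcal T_{\hat Q}$,
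$$\Delta_Q(E\cap\mathcal T_{\hat Q})=\Delta_Q\big(E\cap(\mathcal T_{\hat Q}\setminus\mathcal T_Q)\big)+\sum_{Q'}\Delta_{Q'}(E\cap\mathcal T_Q).$$
By Lemma 3.1, the first term on the right is $O(\varepsilon_Qp_{\hat Q}+n^{-10})$. Iterate down to the leaves, where $|\Delta_Q(E\cap\mathcal T_Q)|\le p_Q$. There are $O(n\ell)$ squares in total. ∎

## 4 Harmonic functions on hybrid networks

In this section $\Phi=\varphi$. When we speak of discs in the plane of $\mathbb U$, we identify vertices and cells with their images. Put $Y=\{\varphi(y_j)\}$ and $\sigma=100\,\mathfrak m\ell$. Our goal is the following estimate.

**Proposition 4.1.** *If $Q$ has side $\rho\ge100\sigma$, then $\varepsilon_Q\lesssim\mathfrak m\ell^4/\rho$.*

### 4.1 Estimates on harmonic functions

**Lemma 4.2.** *Let $W$ be a disc of radius at least $\sigma$.*

1. *The walk excursions from any set of vertices in $W$ that leave $2W$ before returning to that set have total mass $O(1)$.*
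2. *If $g$ is harmonic at the interior vertices in $2W$ and constant on the boundary vertices in $2W$, then its energy on the cells meeting $W$ is $O((\operatorname{osc}_{2W}g)^2)$.*

*The same holds for Euclidean discs of radius at least $100\delta$.*

*Proof.* Take a radial cutoff equal to $1$ on $1.2W$ and to $0$ outside $1.8W$. Its pullback to $\Omega$ has Dirichlet integral $O(1)$. Let $\chi(x)$ be the average of this pullback over the triangles adjacent to $x$. Poincaré's inequality on these patches gives $\mathcal E(\chi)=O(1)$. Also $\chi=1$ on $1.1W$ and $\chi=0$ outside $1.9W$.

The first claim is now Dirichlet's principle for effective conductance. The second is Caccioppoli's inequality, obtained by testing against $\chi^2(g-c)$. Here $c$ is the boundary value, or any value of $g$ if $2W$ contains no boundary vertex. ∎

**Lemma 4.3.** *Let $\zeta\in\partial\mathbb U$ and $r\le1$. Suppose that in $B(\zeta,r)$ the function $f$ is harmonic, vanishes at the boundary vertices, and satisfies $|f|\le1$. Then $|f(x)|\lesssim(|x-\zeta|+\sigma)/r$ there.*

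*Proof.* Scale so that $\delta=1$. Let $F$ be harmonic and $\Lambda$-Lipschitz on $\mathbb U$, and put $\tilde F=F\circ\varphi$. Let $\hat F$ be the discrete harmonic function with the same boundary values. We first show that
$$|\hat F-\tilde F|\lesssim\Lambda\,\mathfrak m\,\ell\quad\text{at all vertices}.\tag{4.1}$$

Let $I\tilde F$ be the piecewise affine interpolant of $\tilde F$, and let $G$ be the discrete Green's function with pole $z$. By (2.2) and the harmonicity of $\tilde F$,
$$\tilde F(z)-\hat F(z)=\sum_T\nabla G|_T\cdot\int_T\nabla(I\tilde F-\tilde F),$$
where $T$ runs over the triangles. Put $d_T=1+\operatorname{dist}(T,\partial\Omega)$. The last integral is $O(\Lambda\mathfrak m/d_T)$. For large $d_T$ this follows from $|D^2\tilde F|\lesssim\Lambda\mathfrak m/d_T$, which is the interior estimate for harmonic functions. For bounded $d_T$ it follows from the divergence theorem and $\operatorname{osc}_T\tilde F\lesssim\Lambda\mathfrak m$.

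Set $g=(G+1/n)^{1/2}-n^{-1/2}$ at the vertices. Since $(\sqrt a-\sqrt b)^2\le(a-b)\log(a/b)$,
$$\mathcal E(g)\le\mathcal E\big(G,\log(1+nG)\big)=\log(1+nG(z))\lesssim\ell.$$
Hardy's inequality in simply connected domains [Anc86] states that $\int g^2/d^2\le16\int|\nabla g|^2$. Moreover $|\nabla G|\lesssim|\nabla g|(\max_Tg+n^{-1/2})$ on $T$. By Cauchy–Schwarz,
$$\sum_T|\nabla G|_T/d_T\lesssim\mathcal E(g)^{1/2}(\mathcal E(g)+1)^{1/2}\lesssim\ell.$$
This proves (4.1).

We may assume that $r/\sigma$ is large. Choose $F$ with smooth boundary values in $[0,1]$, equal to $0$ in $B(\zeta,r/2)$ and to $1$ outside $B(\zeta,3r/4)$, such that $\Lambda\lesssim1/r$. Then $F\ge2c>0$ outside $B(\zeta,0.9r)$, so $\hat F\ge c$ there by (4.1). The maximum principle gives $|f|\le\hat F/c$, and (4.1) finishes the proof. ∎

**Lemma 4.4.** *Let $g$ be harmonic in a Euclidean disc $2B$ of a hybrid of the plane, where $B$ has radius $r\ge100\delta$. Then*
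$$\Big(\sum_{b\subset B}(D_bg)^2\Big)^{1/2}\lesssim\frac\delta r\operatorname{osc}_{2B}g.$$

*Proof.* Identify the corners of the cells with $\mathbb Z^2$, and normalize so that $|g|\le1$. By (2.3), we have $\mathcal Lg=0$, where $\mathcal L=-\Delta-\frac14D^*\mathbf 1_{\rm fine}D$.

Let $\chi$ be a cutoff equal to $1$ on $B$, supported in $1.5B$, with first and second differences $O(r^{-1})$ and $O(r^{-2})$. Then $\mathcal L(\chi g)$ is bounded by local sums of $r^{-1}|\nabla g|+r^{-2}|g|$. Caccioppoli's inequality gives $\|\mathcal L(\chi g)\|_2\lesssim1/r$. Now
$$D(\chi g)=\tfrac14D(-\Delta)^{-1}D^*\mathbf 1_{\rm fine}D(\chi g)+D(-\Delta)^{-1}\mathcal L(\chi g).$$
In Fourier variables, put $a_i=2-2\cos\theta_i\in[0,4]$. The operators $\frac14D(-\Delta)^{-1}D^*$ and $D(-\Delta)^{-1}$ have symbols of modulus
$$\frac{a_1a_2}{4(a_1+a_2)}\le\frac12\qquad\text{and}\qquad\frac{\sqrt{a_1a_2}}{a_1+a_2}\le\frac12.$$
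Hence $\|D(\chi g)\|_2\le\|\mathcal L(\chi g)\|_2\lesssim1/r$. ∎

### 4.2 Proof of Proposition 4.1

Write $K=K_Q$. We first refine the cells of $Q$ within distance $10\sigma$ of $Y$, and then the others. It suffices to bound the oscillation in each step.

*Step 1: near a marked point.* Let $h$ denote the boundary data of the network $K$, and let $\nu^{x,x'}$ be its excursion measures. Then
$$\mathcal E_K(\psi)=\tfrac12\sum_{x,x'}|\nu^{x,x'}|\,(h_x-h_{x'})^2.$$
Only terms with an end point in $S$ depend on $\psi$. Among these, only excursions that visit a modified cell are affected by the refinement.

Read such an excursion backwards from its first visit to a modified cell. It leaves a disc of radius $O(\sigma)$ around the marked point, and then reaches $S$ before $\partial\Omega$. By Lemmas 4.2 and 4.3, these excursions have total mass $O(\sigma/\rho)$ in either network. The oscillation in this step is therefore $O(M^2\sigma/\rho)$.

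*Step 2: the other cells.* Write the minimizers before and after the refinement as $h=v+f$ and $h'=v'+f'$. Here $v,v'$ have data $0$ on $S$ and $u$ on $\partial\Omega$, while $f,f'$ have data $\psi$ on $S$ and $0$ on $\partial\Omega$. The remaining triangles do not change the energy. By harmonicity and (2.3),
$$\mathcal E_K(\psi)-\mathcal E'_K(\psi)=\tfrac14\sum_bD_bh\,D_bh'=\text{const}+\tfrac14\sum_b\big(D_bf\,D_bh'+D_bv\,D_bf'\big),\tag{4.2}$$
where $b$ runs over the modified squares.

Cover these squares by Whitney discs $W$ with radii $s\in\{\sigma,2\sigma,4\sigma,\dots\}$, where $s\asymp\min(\rho,\sigma+\operatorname{dist}(W,\partial\mathbb U))$. We choose them so that discs of equal radius have bounded overlap, $2W$ avoids $Y\cup S$, and $2W\subset\mathbb U$ unless $s=\sigma$. Each function $g\in\{f,f',v,h'\}$ satisfies
$$\|Dg\|_{\ell^2(W)}\lesssim\frac\sigma s\operatorname{osc}_{2W}g.\tag{4.3}$$
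For bounded $s/\sigma$ this is Lemma 4.2. Otherwise, by Koebe's theorem, $\varphi^{-1}(W)$ is covered by $O(1)$ Euclidean discs of radius $\gtrsim\delta s/\mathfrak m$ whose doubles lie in $\varphi^{-1}(2W)$, and Lemma 4.4 applies.

Apply Lemma 4.3 at the point $\zeta_W\in\partial\mathbb U$ nearest to $W$, or the maximum principle when $s\asymp\rho$. On $2W$ we obtain
$$|f|,|f'|\lesssim\frac{Ms}\rho,\qquad \operatorname{osc}v,\ \operatorname{osc}h'\lesssim M\min\Big(1,\frac s\rho+\frac s{\operatorname{dist}(\zeta_W,Y)}\Big).$$
The last bound sums to $O(M\ell)$ over the discs of radius $s$. By Cauchy–Schwarz and (4.3), the nonconstant part of (4.2) is at most a constant times
$$\sum_s\Big(\frac\sigma s\Big)^2\frac{Ms}\rho\,M\ell\lesssim\frac{M^2\ell\sigma}\rho\lesssim\frac{\mathfrak m\ell^4}\rho.\qquad∎$$

## 5 Three crossing clusters

In this section we bound the probability that three groups reach an interior region. For a set $J$ of arcs, none of which meets $K$, let $\mathcal R_J$ be the event that $J$ is a $K$-group and reaches $K$. Put $\beta=3.35$.

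**Proposition 5.1.** *Let $\emptyset\ne K\subset B(z,r)$ with $r\le d(z)/100$, and let $J_1,J_2,J_3$ be disjoint. In every hybrid,*
$$\mathbb P[\mathcal R_{J_1}\cap\mathcal R_{J_2}\cap\mathcal R_{J_3}]\lesssim\ell^3\,(r/d(z))^\beta\,\Pi+n^{-10}.$$
*Here $\Pi$ is the largest probability, over starting points in $B(z,d(z)/2)$, that three independent walks are pairwise disjoint and exit $\Omega$ through $J_1,J_2,J_3$ respectively.*

### 5.1 From clusters to random walks

Let $\nu_J$ be the measure on walk excursions in the exterior from $S$ to $J$. An *obstacle* is a closed subset $O$ of the exterior metric graph, each component of which meets $S\cup\partial\Omega$. Two paths are *linked* by a loop soup if they intersect or are joined by a finite chain of its loops. Let $p_O(\omega_2,\omega_3)$ be the probability that $\omega_2,\omega_3$ are not linked by the soup in the exterior minus $O$. Set it to zero if either path meets $O$.

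**Lemma 5.2.** *For any $K$ and disjoint $J_1,J_2,J_3$ not meeting $K$, the following bounds hold up to an additive error $n^{-10}$. In (5.3) we assume that $J_2$ and $J_3$ have the same sign.*
$$\mathbb P[\mathcal R_{J_1}]\lesssim\ell\,|\nu_{J_1}|,\tag{5.1}$$
$$\mathbb P[\mathcal R_{J_1}\cap\mathcal R_{J_2}]\lesssim\ell^2\,(\nu_{J_1}\otimes\nu_{J_2})[\omega_1\cap\omega_2=\emptyset],\tag{5.2}$$
$$\mathbb P[\mathcal R_{J_1}\cap\mathcal R_{J_2}\cap\mathcal R_{J_3}]\lesssim\ell^3\int\nu_{J_1}(d\omega_1)\sup_{O\supset\omega_1}\iint p_O\,d\nu_{J_2}\,d\nu_{J_3}.\tag{5.3}$$

*Proof.* Condition on $\psi=\Gamma|_S$, assume $\|\psi\|_\infty\le M$, and work in the exterior. Let $\mathcal C$ be the sign cluster of $J_1$.

Reveal all clusters touching $S\cup\partial\Omega$ whose sign is opposite to that of $J_1$. The remaining boundary data have one sign, so the isomorphism theorem applies. On $\mathcal R_{J_1}$, Lemma 2.1 shows that $N_{J_1}$ is odd with conditional probability $1/2$ given $\Gamma^2$. In that case $\mathcal C$ contains an excursion with exactly one end in $J_1$. Its other end lies in $S$, because $J_1$ is a $K$-group. Such excursions have intensity at most $CM\nu_{J_1}$. Hence, for every nonnegative decreasing set function $F$,
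$$\mathbb E[\mathbf 1_{\mathcal R_{J_1}}F(\mathcal C)]\lesssim M\int F(\omega_1)\,\nu_{J_1}(d\omega_1).\tag{5.4}$$
Taking $F=1$ gives (5.1). Given $\mathcal C$, the same argument bounds the conditional probability of $\mathcal R_{J_2}$ by $CM\nu_{J_2}[\omega_2\cap\mathcal C=\emptyset]$. This is decreasing in $\mathcal C$, so (5.4) gives (5.2).

For (5.3), reveal $\mathcal C$ and all clusters touching $S\cup\partial\Omega$ whose sign is opposite to that of $J_2$. Their closure is an obstacle $O\supset\mathcal C$. Apply Lemma 2.1 in its complement to $J_2$, $J_3$ and $J_2\cup J_3$. On $\mathcal R_{J_2}\cap\mathcal R_{J_3}$, both $N_{J_2}$ and $N_{J_3}$ are then odd with conditional probability $1/4$. In that case there are excursions from $S$ to $J_2$ and to $J_3$ that are not linked.

By the Mecke formula, the expected number of such pairs is at most $CM^2\iint p_O\,d\nu_{J_2}d\nu_{J_3}$. The supremum of this quantity over $O\supset\mathcal C$ is decreasing in $\mathcal C$, so (5.4) applies. ∎

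Now consider a hybrid of the plane and an annulus $A^+=\{s<|w-z|<Rs\}$. Put $A=\{2s<|w-z|<Rs/2\}$. Let $X_1,X_2,X_3$ be independent walks started within distance $s+\delta$ of $z$ and stopped on leaving $B(z,Rs)$. For a path $\gamma$, let
$$\Psi(\gamma)=\sup\mathbb P[X_2,X_3\text{ avoid }O\text{ and are not linked by the soup in }A\setminus O].$$
The supremum is over the starting points, and over closed subsets $O\supset\gamma$ of the metric graph that have no component contained in $A^+$.

**Lemma 5.3.** *There are constants $R,s_0$ such that $\mathbb E[\Psi(X_1)]\le R^{-\beta}$ whenever $s\ge s_0\delta$, uniformly in the hybrid and in the starting point.*

We prove this lemma in Section 5.2.

*Proof of Proposition 5.1.* Two of the three groups have the same sign, so we can use (5.3) after relabelling. Write $d=d(z)$. Let $r_j=C_0rR^j$, where the constant $C_0\ge4$ ensures $r_0\ge s_0\delta$. Let $k$ be maximal with $r_k\le d/8$. If there is no such $k$, take $k=0$ and $r_0=d/8$. Cut the three excursions at their first exits from the discs $B(z,r_j)$.

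The initial pieces have mass $O(1)$ by Lemma 4.2. After that, the excursions are dominated by random walks in $\Omega$. Let $\gamma_j$ be the piece of $\omega_1$ between its exits from $B(z,r_j)$ and $B(z,r_{j+1})$. The soups in different annuli are independent, and each obstacle $O\supset\omega_1$ is admissible in each annulus. By the Markov property, the intermediate pieces of $\omega_2,\omega_3$ contribute at most $\prod_{j<k}\Psi_j(\gamma_j)$, where $\Psi_j$ is $\Psi$ with $s=r_j$.

Next let the walks run until they leave $B(z,d/4)$. By Harnack's inequality, the exit laws are bounded by a constant multiple of a fixed law. The remaining pieces must be pairwise disjoint and end in $J_1,J_2,J_3$.

None of these bounds depends on $O$. Integrating over $\omega_1$ and using Lemma 5.3 gives $O(R^{-\beta k}\Pi)$, as required. ∎

### 5.2 Technical lemmas

Let $A$ be a round annulus, and let $\nu_A$ be the Brownian excursion measure on crossings from its inner circle to its outer circle. We normalize the boundary Poisson kernel by $H_{\mathbb H}(x,x')=1/(\pi(x-x')^2)$. For a crossing $\omega$, let $Z(\omega)$ be the $\nu_A$-mass of the crossings disjoint from $\omega$.

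**Lemma 5.4.** *Let $O\supset\omega$ be closed, with $O\cup A^c$ connected. Under $\nu_A\otimes\nu_A$, the pairs of crossings that avoid $O$ and are not linked by the Brownian loop soup in $A\setminus O$ have expected mass at most $\pi^2Z(\omega)^4$.*

*Proof. Step 1: two excursions in $\mathbb H$.* Take independent excursions from $0$ to $\infty$ and from $x$ to $x'$, where $0<x<x'$. We claim that they are unlinked with probability at most $\tau^2$, where $\tau=x/x'$.

The first excursion has restriction exponent $1$ [LSW03], and the outer boundaries of the outermost soup clusters form a $\mathrm{CLE}_4$ [SW12]. By [WW13], the right boundary $\gamma$ of this excursion together with the clusters it meets is an $\mathrm{SLE}_4(2)$ with force point $0^-$.

Let $g_t$, $W_t$ and $V_t$ be its Loewner maps, driving function and force point. Put $X_t=g_t(x)$ and $X'_t=g_t(x')$. We use a martingale of the type studied in [Wer04]:
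$$N_t=\frac{g_t'(x)g_t'(x')}{(X'_t-X_t)^2}\cdot\frac{(X_t-W_t)(X_t-V_t)}{(X'_t-W_t)(X'_t-V_t)}.$$
With $c_t=(X_t-W_t)^{-1}-(X_t'-W_t)^{-1}$, Itô's formula gives $d\log N_t=-2c_t\,dB_t-2c_t^2\,dt$. So $N$ is a positive local martingale, and $N_0=\pi H_{\mathbb H}(x,x')\tau^2$.

The first factor of $N_t$ is at least $\pi H_{\mathbb H\setminus\gamma}(x,x')$. The second factor tends to $1$, since $(X'_t-X_t)/(X'_t-W_t)\to0$ by [PW19, Lemma B.2]. By Fatou's lemma, the second excursion avoids $\gamma$ with probability at most $\tau^2$. If it hits $\gamma$, it makes small loops around the hitting point and is linked to the first excursion. This proves the claim.

*Step 2: removing the obstacle.* Let $V=A\setminus O$, and let $U$ be the component of $A\setminus\omega$ that joins the two circles. If there is no such component, there is nothing to prove. The domain $U$ and the components of $V$ are simply connected.

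Fix end points $x_2,x_3$ on the inner circle and $x_2',x_3'$ on the outer circle, all outside $O$. We may assume that there are disjoint simple curves in $V$ from $x_2$ to $x_2'$ and from $x_3$ to $x_3'$. By Step 1, the density of unlinked pairs with these end points is at most
$$\Theta_V=H_V(x_2,x_2')H_V(x_3,x_3')\,\tau_V^2.$$
Here $\tau_V$ is the cross-ratio of Step 1 if the two curves lie in the same component of $V$, and $\tau_V=1$ otherwise. We show that $\Theta_V\le\Theta_U$ by Nehari's method [Neh53].

The two curves cut $U$ into three parts, which we label $0,1,2$ in order. Let $h_V$ equal the label on $\overline U\setminus V$ and be harmonic in $V$. Define $h_U$ in the same way. Let $\mathcal E^{\rm ren}$ be the limit, as $\epsilon\to0$, of the Dirichlet integral outside the $\epsilon$-discs around the four end points, minus $\frac4\pi\log(1/\epsilon)$.

In $\mathbb H$, a harmonic function with piecewise constant boundary values and jumps $e_i=\pm1$ at points $z_i$ satisfies
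$$e^{-\pi\mathcal E^{\rm ren}}=\prod_{i<j}|z_i-z_j|^{2e_ie_j}.$$
By conformal covariance, $e^{-\pi\mathcal E^{\rm ren}(h_V)}=\pi^2\Theta_V$ in both cases, and likewise for $U$. The difference $h_V-h_U$ has finite energy and vanishes on $\partial U$. Dirichlet's principle gives $\mathcal E^{\rm ren}(h_V)\ge\mathcal E^{\rm ren}(h_U)$, so $\Theta_V\le\Theta_U$.

*Step 3: integration.* In $U$, the excursions between the circular arcs $(x_2x_3)$ and $(x_2'x_3')$ have mass $-\frac1\pi\log(1-\tau_U)$. This mass is at most $Z(\omega)$, so $\tau_U\le\pi Z(\omega)$. Integrating $\Theta_U$ over the four end points gives at most $\pi^2Z(\omega)^4$. ∎

*Proof of Lemma 5.3.* Scale so that $z=0$ and $s=1$. Fix $R$, and take any sequence of hybrids and starting points with $\delta\to0$. By Lemma 2.2, after passing to a subsequence, we may assume that $X_1$ converges almost surely to a Brownian motion $B_1$. Let $\omega_1$ be its crossing of $A$ that ends when it first reaches radius $R/2$.

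Fix a realization, and choose obstacles $O_\delta$ and starting points that nearly attain $\Psi(X_1)$. Along a subsequence attaining the upper limit, the starting points converge, and $O_\delta\cap\overline{B(0,R)}$ converges in the Hausdorff metric to a set $O$. Then $O\supset\omega_1$ and $O\cup A^c$ is connected.

Immediately after hitting a closed set, a Brownian path surrounds the hitting point by arbitrarily small loops, and these loops persist under small uniform perturbations. Two consequences follow from planarity and Lemma 2.2.

- If a limiting path $B_2$ or $B_3$ hits $O\cap\overline A$, the approximating walk eventually hits $O_\delta$.
- If $B_2$ and $B_3$ are linked by finitely many Brownian loops in $A\setminus O$, the walks are eventually linked by loops in $A\setminus O_\delta$.

By the last-exit decomposition, the crossing of $A$ by each $B_i$ has density $O(\log R)$ with respect to $\nu_A$. Lemma 5.4 and the reverse Fatou lemma therefore give
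$$\limsup_{\delta\to0}\mathbb E[\Psi(X_1)]\lesssim(\log R)^3\int Z(\omega)^4\,\nu_A(d\omega).$$
The integral is the mass of five crossings of which the first avoids the other four. By the Markov property at radius $4$, it is bounded by a constant times the corresponding probability for Brownian motions. By [LSW01b, LSW02], that probability is at most $R^{-\xi+o(1)}$ as $R\to\infty$, where
$$\xi=\xi(1,4)=\frac{(3+\sqrt{97})^2-4}{48}=3.356\ldots>\beta.$$
Choose $R$ so that the upper limit is at most $R^{-\beta}/2$ for every sequence. The lemma follows. ∎

## 6 Rates of convergence

In this section we insert the two estimates into Proposition 3.2 and then prove the lower bounds.

### 6.1 Proof of Theorem 1.1

Take $\Phi=\varphi$. By Proposition 4.1, we can choose $\rho_*\asymp\mathfrak m\ell^4$ such that $\rho_*\ge100\sigma$ and $\varepsilon_Q\le\rho_*/\rho$. We may assume $\rho_*\le\rho_0$, since the bound is trivial otherwise. Put
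$$a=\rho+\operatorname{dist}(Q,\partial\mathbb U),\qquad t=\rho+\operatorname{dist}(Q,Y).$$
We claim that
$$p_Q\lesssim\ell^3\,\frac{\rho^3}{a\,t}.\tag{6.1}$$

Consider three disjoint groups. One of them, say $J_1$, is at distance $\gtrsim1$ from $Q$. Another, say $J_2$, does not contain the arc nearest to $Q$, so it is at distance at least $t-O(\rho)$. By Lemma 4.3, their harmonic measures from points within distance $O(a)$ of $Q$ are $O(a)$ and $O(a/t)$ respectively. We distinguish three cases.

- If $a/\rho$ is large, Koebe's theorem puts $K_Q$ in a Euclidean disc $B(z,r)$ with $r/d(z)\asymp\rho/a$. Proposition 5.1 gives the bound $\ell^3(\rho/a)^3a^2/t$.
- If $a/\rho$ is bounded and $t/\rho$ is large, then $J_1,J_2$ do not meet $K_Q$. By Lemma 4.2, $|\nu_{J_1}|\lesssim\rho$ and $|\nu_{J_2}|\lesssim\rho/t$. We apply (5.2).
- If $t/\rho$ is bounded, we apply (5.1) with $|\nu_{J_1}|\lesssim\rho$.

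The errors $n^{-10}$ are negligible because $\rho\gtrsim n^{-1/2}$. This proves (6.1).

The sum of $\rho^2/(at)$ over one generation of squares is $O(\ell^2)$, and there are $O(\ell)$ generations. Proposition 3.2 therefore bounds the change in each stage by $O(\rho_*\ell^6)$. Hence
$$\big|\mathbb P[\mathcal A^\delta=\hat\alpha]-\mathbb P[\mathcal A^{\delta/2}=\hat\alpha]\big|\lesssim\mathfrak m\ell^{10}.$$
Apply this to each lattice $2^{-k}\delta\mathbb Z^2$. By Lemma 2.3, the $k$-th difference is $O(2^{-k/2}\mathfrak m(\ell+k)^{10})$. These bounds are summable, with sum $O(\mathfrak m\ell^{10})$. If $\rho_*>\rho_0$ initially, the existence of the limit follows by starting from a large $k$. For $\mu_j=2\lambda$, the limit is identified by (1.2). ∎

### 6.2 Proof of Theorem 1.2

Take $\Phi$ to be the identity and $\rho_*\asymp\delta\ell^2$. We may assume that $\delta$ is small. Repeated reflection in the sides of $\Omega$ extends each hybrid to a hybrid of the plane. For $\delta\le s\le s'$ we have two estimates.

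(a) A walk started within distance $s$ of a corner reaches distance $s'$ before hitting $\partial\Omega$ with probability $O((s/s')^{3/2})$.

(b) Two independent walks started within distance $s$ of a boundary point reach distance $s'$ without hitting $\partial\Omega$ or each other with probability $O((s/s')^{5/2})$.

Indeed, the Brownian exponents are $2$ and $10/3$, the latter by [LSW01a]. Lemma 2.2 thus gives both bounds with constant one for a fixed large ratio $s'/s$ and large $s/\delta$. We then iterate using the Markov property.

*Energy.* Let $g$ be harmonic and constant on a side of $\Omega$. After subtracting the constant, its odd reflection is harmonic. So Lemma 4.4 applies to discs whose doubles meet at most one side. If $Q$ is at distance at least $3\rho$ from the corners, (4.2) gives $\varepsilon_Q\lesssim M^2(\delta/\rho)^2$.

Otherwise, first refine the cells within a large constant multiple of $\delta$ from the corner. Step 1 of Section 4.2, with (a) in place of Lemma 4.3, bounds the oscillation by $O(M^2(\delta/\rho)^{3/2})$. Cover the other cells by $O(1)$ discs at each dyadic distance $s$ from the corner. There $|f|,|f'|\lesssim M(s/\rho)^{3/2}$ by (a), and $|v|,|h'|\le M$. By (4.2) and Lemma 4.4, these cells contribute at most a constant times $M^2\sum_s(\delta/s)^2(s/\rho)^{3/2}$. In all cases,
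$$\varepsilon_Q\lesssim\ell^2(\delta/\rho)^{3/2}.$$
In particular $\varepsilon_Q\le1$ for small $\delta$.

*Three groups.* Let $a=\rho+\operatorname{dist}(Q,\partial\Omega)$, and let $t$ be $\rho$ plus the distance from $Q$ to the nearest corner. Among three groups, one contains neither side at that corner, and a second does not contain the nearest side. Disjoint walks to these two groups must first travel from distance $O(a)$ to distance of order $t$ from a boundary point. The first walk must then travel from distance $O(t)$ to distance of order $1$ from the corner. By (a) and (b), this has probability $O((a/t)^{5/2}t^{3/2})$. The three cases of Section 6.1 now give
$$p_Q\lesssim\ell^3(\rho/a)^\beta(a/t)^{5/2}t^{3/2}=\ell^3\rho^\beta a^{5/2-\beta}t^{-1}.$$
Since $5/2-\beta>-1$, the sum over one generation is $O(\ell^3\rho^{\beta-2})$.

By Proposition 3.2, each stage changes the probability by at most a constant times
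$$\ell^5\sum_{\rho\ge\rho_*}(\delta/\rho)^{3/2}\rho^{1.35}+\ell^3\rho_*^{1.35}\lesssim\ell^6\delta^{1.35}\lesssim\delta^{4/3}.$$
Summing over successive refinements proves the theorem. ∎

### 6.3 Proof of Proposition 1.3

In each case we give two polygons that have the same discrete model but different cross-ratios. For one of them, the error is at least half the difference between the two values of $q^4$. In both examples $q$ stays bounded away from $0$ and $1$.

(1) Let $\Omega=(0,1)^2$, marked at the midpoints of its sides, with $1/\delta$ even. Form $\Omega'$ by attaching one face outside $I_1$ at distance $2k\delta$ from $y_2$, for each $1\le k\le1/(10\delta)$. This creates no interior vertex, so the law of $\mathcal A^\delta$ is unchanged. With $\varphi^{-1}(0)$ at the centre, both polygons have $\mathfrak m\asymp\delta$ by Section 2.3.

The Brownian excursions from $I_4$ to $I_2$ have mass $\frac1\pi\log(1/q)$. Let $h_4$ be the harmonic measure of $I_4$ in $\Omega$, and let $h_2'$ be that of $I_2$ in $\Omega'$. Stop an excursion when it first enters an added face. This shows that passing to $\Omega'$ increases the mass by $\int h_2'\,\partial_nh_4$, integrated over the openings of those faces.

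On the openings, $\partial_nh_4\gtrsim1$. At depth $\delta$ inside $\Omega$ from the $k$-th opening we have $h_2'\gtrsim1/k$. By Harnack's inequality, the same bound holds on the middle third of that opening. The increase is therefore $\gtrsim\delta\sum_k1/k\asymp\delta\log(1/\delta)$.

(2) Let $\Omega=(-1,1)^2\setminus([-1,0]\times[0,\delta])$, with $1/\delta$ an integer and $\varphi(1/2)=0$. Place three marked points at corners of the square. Place the fourth at either $i\delta/3$ or $2i\delta/3$. The two choices give the same boundary values at all vertices.

Comparison with $\operatorname{Re}\sqrt z$ shows that Brownian motion from $1/2$ reaches $B(4\delta,\delta)$ before leaving $\Omega$ with probability $\gtrsim\delta^{1/2}$. From there, it exits between $i\delta/3$ and $2i\delta/3$ with probability bounded below. The images of these two points under $\varphi$ are thus at distance $\gtrsim\delta^{1/2}$, and so the two cross-ratios differ by $\gtrsim\delta^{1/2}$. ∎
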